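\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\spec}{\operatorname{spec}}

\title{On Hidden Quantum Symmetries\\ in the Hubbard Model with Phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The superconductive SU$_q(2)$ generators of the extended Hubbard model of
Montorsi and Rasetti are known to be conserved only for $D=1$. It is shown
that for $D\ge2$ no other generators can take their place. All conserved
electron operators are determined, for every $q\neq1$ and all nonzero
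couplings. Apart from an exponentially small fraction of the states, on which
they are also given, they are generated by spin and electron number.
Generators involving the phonons, however nonlocal, are excluded for couplings
outside discrete sets by an obstruction in the spectrum.
\end{abstract}

\section{Introduction}

On a bipartite lattice the Hubbard Hamiltonian \cite{hubbard}
\begin{equation}
H_{Hub}=t\sum_{\la i,j\ra,s} b^\dagger_{js}b_{is}
+u\sum_l n_{l\up}n_{l\dn}-\mu\sum_{l,s}n_{ls}
\end{equation}
has a magnetic SU(2) symmetry and, at $\mu=u/2$, a superconductive one
\cite{yang}. Montorsi and Rasetti \cite{MR} proposed that phonons deform the
second into the quantum group SU$_q(2)$. Cerchiai and Schupp \cite{CS} derived
the Hamiltonian in $D$ dimensions. They showed that, for $q\ne1$, the
generators built with the standard coproduct commute with it only if $D=1$,
whichever way the sites are ordered.

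Later work showed that the phonons can be averaged out \cite{CS2}, and that the
interaction on a single bond is a Drinfel'd twist of one with ordinary SU(2)
symmetry \cite{schupp}. The obstacles that ordering puts in the way of quantum
group actions on lattices were studied in general in \cite{FNW}, and coproducts
for the square lattice have recently been proposed \cite{GMS}.

The negative result of \cite{CS} concerns one family of generators. It leaves
open whether the model in $D\ge2$ has the symmetry in some other form. The
generators could be twisted, dressed with phonons, or built with another
coproduct. The distinction is a real one. The standard Hubbard model does not
commute with the deformed coproduct either, yet in every dimension it commutes
with generators of $U_q(su(2))$, namely suitable nonlinear functions of its
SU(2) generators \cite{CZ}.

In this article we remove the assumption on the generators in two steps.
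\begin{enumerate}
\item We find \emph{all} operators on the electrons that commute with the
Hamiltonian of \cite{CS}, for all $t\neq0$, $u\neq0$, $q\neq1$
(section~\ref{sec:el}). They do not contain a superconductive algebra, deformed
or undeformed.
\item We show that the degeneracies which such an algebra would force are
absent from the spectrum (section~\ref{sec:spec}). This excludes arbitrary
generators for $t$ and $u$ outside discrete sets, and in particular for every
$u<0$ and all small $t\ne0$.
\end{enumerate}
The second step needs a Hamiltonian that is bounded below. It applies to the
hopping amplitude derived in \cite{CS} before its exponent is linearized, among
others. For the linearized exponent it holds in the sense of power series in
$t$. In both steps the dimension enters through the ability of an unpaired
electron to rearrange the pairs by travelling around loops. This is the
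mechanism of Nagaoka's theorem \cite{nagaoka}, applied here to charge instead
of spin.

\section{Hidden symmetries in quantum mechanics}
\label{sec:gen}

\paragraph{Arbitrary generators}
Let $H$ have discrete spectrum and commute with the electron number $N$ on a
lattice of $L$ sites. By a \emph{superconductive symmetry} we mean any two
operators $X^\pm$ that map each eigenspace of $H$ into itself and satisfy
\begin{equation}
[N,X^\pm]=\pm2X^\pm,\qquad [X^+,X^-]=g(N),\qquad g(1)\neq0. \label{alg}
\end{equation}
The algebra $U_p(su(2))$ with Cartan generator $N-L$ corresponds to
\[
g(N)=\frac{p^{N-L}-p^{L-N}}{p-p^{-1}} .
\]
Every $p>0$ is allowed, including the classical limit $p=1$, and so is every
complex $p$ that is not a root of unity. We assume no coproduct, no locality
and no relation between $X^+$ and $X^-$ under the adjoint.

If $\psi$ is a one-electron state, then $X^-\psi=0$ and hence
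\begin{equation}
X^-X^+\psi=-g(1)\,\psi. \label{inj}
\end{equation}
So $X^+$ is injective on one-electron states, and a superconductive symmetry
implies
\begin{equation}
\spec H|_{N=1}\subset\spec H|_{N=3}. \label{incl}
\end{equation}

\paragraph{Bond algebras}
The operators that commute with each term of a Hamiltonian form the commutant
of the $*$-algebra generated by these terms. By Schur's lemma the commutant is
known once the irreducible submodules and the equivalences among them are
known. This approach to lattice symmetries is developed in \cite{MM}, where it
is applied to the undeformed Hubbard model.

\paragraph{Sliding tiles}
We call a finite simple graph \emph{admissible} if it is bipartite,
2-connected (it stays connected when any one site is removed) and not a cycle.
Every box $L_1\times\dots\times L_D$ with $D\ge2$ and all $L_k\ge2$ is
admissible, except $2\times2$. An admissible graph has $L\geq5$ sites and a
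site with at least three neighbours.

Put distinct tiles on all sites but one, and let a move slide a tile along a
bond into the vacancy. Wilson's theorem \cite{wilson} states that, on an
admissible graph, the sequences of moves that return the vacancy to its
starting point produce exactly the even permutations of the tiles. There are at
least four tiles, so it has two consequences:
\begin{itemize}
\item[(W1)] Any ordered pair of tiles can be brought to any ordered pair of
distinct sites.
\item[(W2)] If $n$ tiles are marked, any arrangement of the vacancy and the
marks can be turned into any other.
\end{itemize}
Wilson's theorem was used for Nagaoka's connectivity condition in \cite{BSL}.

\paragraph{Analytic levels}
Let $H_0$ be self-adjoint with compact resolvent. Let $H(t)-H_0$ be a
polynomial in $t$ whose coefficients are symmetric and $H_0$-bounded with
relative bound zero. By the theorem of Rellich and Kato
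\cite[Theorem VII.3.9]{kato}, the eigenvalues of $H(t)$ are given by real
analytic functions on all of $\mathbb R$, with a complete orthonormal set of
analytic eigenvectors. We call these functions \emph{levels}.

On a bounded interval every level obeys
$|\lambda'|=|\la\psi,H'(t)\psi\ra|\le C(1+|\lambda|)$ with a common constant
$C$. Hence only finitely many levels meet a given continuous function there. It
follows that an analytic function $E(t)$ either coincides with a level or lies
in $\spec H(t)$ only for a discrete set of $t$. By \emph{discrete} we always
mean finite in every bounded interval.

\section{The extended Hubbard model}
\label{sec:model}

We take the Hamiltonian $H_{\mbox{\scriptsize q-sym}}$ of section~5 of
\cite{CS}, with the local conditions found there ($\vec\lambda'=0$,
$\mu'=u'/2$), and drop the primes. Each bond $e=(i,j)$ is given an orientation.
Up to a constant,
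\begin{gather}
H=H_{ph}-\frac u2\,N_1+t\sum_e f_e\,h_e, \label{ham}\\
h_e=\sum_{s=\up,\dn}\bigl(b^\dagger_{js}b_{is}+b^\dagger_{is}b_{js}\bigr)\,
q_e^{(n_{j,-s}-n_{i,-s})/2}. \label{hop}
\end{gather}
Here $N_1$ counts the singly occupied sites and $H_{ph}$ describes Einstein
oscillators with displacements $\vec y_l$. With $\vec R_{ij}$ the unit vector
along the bond and $\zeta>0$,
\begin{equation}
q_e=e^{-2\zeta\hbar\vec R_{ij}\cdot\vec\kappa},\qquad
f_e=q_e^{1/2}\,e^{\zeta\vec R_{ij}\cdot(\vec y_i-\vec y_j)}. \label{par}
\end{equation}
On an open chain the generators of \cite{CS} commute with $N_1$ and with each
$h_e$, so the symmetry holds there for any choice of $H_{ph}$ and $f_e$.

\emph{From now on the lattice is any admissible graph, and the $q_e$ are any
positive numbers, not all equal to $1$.} For a box with the values (\ref{par})
this means $\vec\kappa\neq0$.

\paragraph{Patterns and labels}
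Let $\sigma(l)=\pm1$ distinguish the two sublattices, and put
\[
\eta^+_l=\sigma(l)\,b^\dagger_{l\up}b^\dagger_{l\dn},\qquad
\eta^+=\sum_l\eta_l^+,\qquad \eta^-=(\eta^+)^\dagger .
\]
An orthonormal basis of electron states is
\begin{equation}
\prod_{x\in A}b^\dagger_{xs_x}\prod_{l\notin A}(\eta^+_l)^{\eps_l}\,|0\ra,
\qquad \eps_l\in\{0,1\},
\end{equation}
with the first product taken in a fixed order. We call the set $A$ of singly
occupied sites the \emph{pattern} and the $\eps_l$ the \emph{labels}. The
projector onto the states with pattern $A$ is denoted by $E_A$, and the
complement of $A$ by $A^c$.

\paragraph{Action of the hopping term}
Write $h_e=h_e^0+h_e^++h_e^-$, where the three parts change $N_1$ by $0$, $+2$
and $-2$. Their action follows directly from (\ref{hop}).

The operator $h_e^0$ vanishes unless exactly one end of $e$ lies in $A$. In
that case it exchanges the contents of the two ends: the electron moves with
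its spin, and the label moves the other way. The amplitude is a sign that
depends only on $A$ and $e$, and it is $+1$ if $|A|=1$. In particular $h_e^0$
does not depend on $q_e$ and commutes with $\eta^\pm$. We call it a \emph{hop}.
Any two patterns of equal size are joined by a sequence of hops, because the
graph is connected.

The operator $h_e^+$ vanishes unless both ends of $e$ lie outside $A$ and carry
different labels. It replaces them by a spin singlet,
\begin{equation}
h_e^+\,\eta_i^+|0\ra=\sigma(i)\,q_e^{-1/2}B_e^\dagger|0\ra,\qquad
h_e^+\,\eta_j^+|0\ra=-\sigma(i)\,q_e^{1/2}B_e^\dagger|0\ra, \label{hplus}
\end{equation}
where $B_e^\dagger=b^\dagger_{i\up}b^\dagger_{j\dn}-b^\dagger_{i\dn}b^\dagger_{j\up}$.
Its adjoint $h_e^-$ is nonzero exactly on states that have $e\subset A$ and a
singlet component on $e$. For $i,j\notin A$ we get
$h_e^-h_e^+=2P_{ij}(q_e)$, where
\begin{equation}
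P_{ab}(q)=q^{-1}\eps_a(1-\eps_b)+q\,(1-\eps_a)\eps_b-T_{ab}. \label{P}
\end{equation}
Here $T_{ab}$ exchanges unequal labels at $a$ and $b$ and annihilates equal
ones.

\section{Conserved electron operators}
\label{sec:el}

Let $t\ne0$ and $u\neq0$. Assume that $1$ and the $f_e$ are linearly
independent, as they are in (\ref{par}). If $Q$ acts on the electrons only,
then
\[
[Q,H]=-\frac u2\,[Q,N_1]+t\sum_e f_e\,[Q,h_e].
\]
This identity can be read on the oscillator eigenfunctions, so it involves no
question of self-adjointness. It shows that $Q$ is conserved if and only if it
commutes with the unital $*$-algebra $\B$ generated by $N_1$ and the $h_e$. The
operators $h_e^0$ and $h_e^\pm$ belong to $\B$, since they are cut out of $h_e$
by spectral projectors of $N_1$.

\paragraph{Three kinds of states}
The algebra $\B$ commutes with $N$ and with the total spin. The electron Fock
space is therefore $\bigoplus\K_{N,S}\otimes\mathbb C^{2S+1}$, where $\B$ acts
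on the space $\K_{N,S}$ of states with $N$ electrons, spin $S$ and $S^z=S$, and
$2S\le\min(N,2L-N)$. We divide it into three invariant parts.
\begin{itemize}
\item The \emph{tower} $\T$ consists of the states annihilated by $N_1$ and by
all $h_e^+$. By (\ref{hplus}) the amplitudes of such a state are determined,
for given $N$, by any one of them. So $\T$ has at most one state for each even
$N$.
\item The \emph{polarized} part $\Pol$ is the sum of the sectors with
$0<2S=\min(N,2L-N)$. Its states have maximal spin and all labels equal.
\item The \emph{regular} part $\Reg$ is the orthogonal complement of
$\T\oplus\Pol$.
\end{itemize}
The \emph{regular modules} are the $\K_{N,S}$ with $0<2S<\min(N,2L-N)$,
together with the complements of the tower in $\K_{N,0}$ for $2\le N\le 2L-2$.
We show that they are irreducible and mutually inequivalent.

\paragraph{Local operators}
The square $(h_e^0)^2$ projects onto the patterns that contain exactly one end
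of $e$. Together these projectors determine $A$ up to passage to its
complement, and $N_1$ gives $|A|$. Hence
\begin{equation}
E_A+E_{A^c}\in\B\quad\mbox{for all }A,\qquad
E_A\in\B\quad\mbox{if }|A|\ne L/2. \label{EA}
\end{equation}

Fix a bond $e=(i,j)$ with $q:=q_e\neq1$. Let $A$ be a nonempty pattern and let
$a\neq b$ be sites outside $A$. Regard one electron of $A$ as the vacancy and
the contents of all other sites as tiles. Sliding a label is a hop. Sliding
another unpaired electron changes neither the pattern nor the labels, so such
moves can be omitted. By (W1) there is thus a product $w$ of hops that takes
$A$ to a pattern $A'$ and carries the labels at $a,b$ to $i,j$. No other
pattern is taken to $A'$ by $w$. Moreover $h_e^+$ vanishes on the pattern
$A'^c$, which contains $e$. Therefore
\begin{equation}
2E_AP_{ab}(q)=w^\dagger\,(E_{A'}+E_{A'^c})\,h_e^-h_e^+\,w\ \in\ \B .
\end{equation}
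The signs and the rearrangement of the spins cancel between $w$ and
$w^\dagger$.

The same argument applies with $a$ and $b$ \emph{interchanged}. This is the
step that is impossible on a chain. From (\ref{P}),
\begin{align*}
P_{ab}-P_{ba}&=(q^{-1}-q)(\eps_a-\eps_b),\\
P_{ab}+P_{ba}&=(q^{-1}+q)(\eps_a-\eps_b)^2-2T_{ab}.
\end{align*}
Since $q\ne1$, we conclude that
\begin{equation}
Z_{ab}:=E_A(\eps_a-\eps_b)\in\B,\qquad E_AT_{ab}\in\B. \label{ZT}
\end{equation}
Now let $\eps$ be a non-constant assignment of labels on $A^c$. Multiply the
projectors $\frac12(Z_{ab}^2+Z_{ab})$ over all pairs with $\eps_a=1$ and
$\eps_b=0$. The product is the projector $E_{A,\eps}$ onto the states with
pattern $A$ and labels $\eps$. Thus
\begin{equation}
E_{A,\eps}\in\B\qquad(A\neq\emptyset,\ \eps\mbox{ not constant}). \label{EAe}
\end{equation}

\paragraph{Irreducibility}
Define the \emph{base} of a regular module to be its subspace with $N_1=2S$ if
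$S>0$, and with $N_1=2$ if $S=0$. On the base the spin state is fixed: all
spins are up in the first case, and they form a singlet in the second. So the
base has one basis vector for each pair $(A,\eps)$ with the right values of
$N_1$ and $N$.

We first show that every nonzero submodule meets the base. A submodule contains
an eigenvector $v$ of $N_1$, say with eigenvalue $k\ge2S$. Suppose $k>2S$. Hops
and the $h_e^-$ send different patterns to different patterns, so components
with different patterns never cancel. After some hops we may assume that $v$
has a nonzero component on a connected pattern $A$. If every $h_e^-$ with
$e\subset A$ annihilated this component, its spin state would be symmetric
under the transpositions along all bonds of $A$. It would then be totally
symmetric, with spin $k/2\neq S$. So some $h_e^-$ lowers $k$ by two without
annihilating $v$. Repeating this we reach $k=2S$. If $S>0$ we are in the base.
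If $S=0$ we have a vector with $N_1=0$ that is orthogonal to the tower, and
some $h_e^+$ maps it to a nonzero vector of the base.

Next, a submodule that meets the base contains all of it. The labels on the
base are non-constant, except when $S=0$ and $N\in\{2,2L-2\}$. In the
non-constant case (\ref{EAe}) lets us project onto a single basis vector. In
the two remaining cases (\ref{EA}) does so, because $|A|=2\neq L/2$. From one
basis vector the hops and the operators $E_AT_{ab}$ produce all others.

A proper nonzero submodule and its orthogonal complement would both contain the
base. Hence every regular module is irreducible.

\paragraph{Inequivalence}
Equivalent regular modules have the same $S$, because $2S$ is the least
eigenvalue of $N_1\in\B$. If the labels on the base are non-constant, some
$E_{A,\eps}$ is nonzero on the module. This projector vanishes on all states
with a different $N$, so $N$ is determined as well.

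It remains to compare the singlet modules with $N=2$ and $N=2L-2$. Their bases
have one vector $|A\ra$ for each pattern with $|A|=2$. By (\ref{EA}) a unitary
equivalence preserves these vectors up to phases. For a bond $\{x,y\}$ let
$\rho_{xy}$ be the factor $q_e^{\mp1/2}$ in (\ref{hplus}) that belongs to a
pair sitting at $x$, so that $\rho_{yx}=1/\rho_{xy}$. For two different bonds
$e=\{x,y\}$ and $e'=\{x,z\}$,
\begin{equation}
\bigl|\la e'|h_{e'}^+h_e^-|e\ra\bigr|=
\begin{cases}2\rho_{xy}\rho_{xz},&N=2,\\
2\rho_{yx}\rho_{zx},&N=2L-2.\end{cases}
\end{equation}
Indeed, the only common intermediate state has its single pair at $x$ in the
first case, and its single empty site at $x$ in the second. Equivalence thus
requires $\rho_{xy}\rho_{xz}=1$ for all such $x,y,z$. At a site with three or
more neighbours this forces every $\rho_{xy}$ to be $1$. The value $1$ then
spreads along adjacent bonds to the whole graph, contrary to our assumption on
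the $q_e$.

Finally, all $h_e^\pm$ vanish on $\T$ and on $\Pol$, whereas on each regular
module some of them do not. So no regular module is equivalent to a submodule
of $\T\oplus\Pol$.

\paragraph{The remaining states}
On $\T$ all generators of $\B$ vanish. On $\Pol$ we have $N_1=2S\geq 1$, and
modules with different values of $k=2S$ are inequivalent. For given $k<L$ there
are two, with $N=k$ and $N=2L-k$. They are equivalent through the map $J$ that
replaces every label $\eps_l$ by $1-\eps_l$. For $k=L$ there is one.

The module $\K_{k,k/2}$ describes $k$ spinless fermions with ordinary hopping.
It has one basis vector $|A\ra$ for each pattern, and each of these is cyclic.
If $k\ne L/2$, it is irreducible by (\ref{EA}). If $k=L/2$, a commuting
operator is fixed by its value on one $|A\ra$, and by (\ref{EA}) this value is
a combination of $|A\ra$ and $|A^c\ra$. The particle-hole transformation
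$C:b_{l\up}\mapsto\sigma(l)b^\dagger_{l\up}$ commutes with the hops and sends
$|A\ra$ to a multiple of $|A^c\ra$. So the commutant on this module is spanned
by $1$ and $C$. We extend $C$ to all of $N_1=L/2$ in $\Pol$ by spin rotations
and $J$.

Schur's lemma now gives the complete answer.

\begin{quote}
\textbf{Theorem 1.} \emph{Let the lattice be admissible and the $q_e>0$ not all
equal to $1$. Let $t,u\neq0$, and let $1$ and the $f_e$ be linearly
independent. An operator on the electrons commutes with $H$ if and only if it
leaves each of $\Reg$, $\Pol$, $\T$ invariant and is}
\begin{itemize}
\item \emph{on $\Reg$, a polynomial in $N$ and the components of the total
spin;}
\item \emph{on $\Pol$, a polynomial in these operators, $J$ and (if $L$ is
even) $C$;}
\item \emph{on $\T$, arbitrary.}
\end{itemize}
\end{quote}

Counting states gives $\dim(\T\oplus\Pol)\le(L+2)2^L$, out of a total of $4^L$.
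A conserved electron operator can map a one-electron state only to states with
$N=1$ or $N=2L-1$. If it raises $N$ by two, it therefore annihilates all
one-electron states, which contradicts (\ref{inj}). So no conserved electron
operators satisfy (\ref{alg}). This covers every ordering, every twist and
every coproduct of the local superconductive generators.

\section{Superconductive multiplets}
\label{sec:spec}

We now allow the generators to act on the phonons as well, and test
(\ref{incl}). With the amplitudes (\ref{par}) the operator $H$ is not bounded
below, since the exponential outgrows the harmonic potential. We return to that
case at the end of the section. Until then we assume:
\begin{itemize}
\item[(P)] $H_{ph}\ge0$ has compact resolvent and a simple eigenvalue $0$, with
normalized eigenvector $\Omega$. The $f_e$ are symmetric phonon operators,
$H_{ph}$-bounded with relative bound zero, and $\la\Omega,f_e\Omega\ra>0$.
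\end{itemize}
This includes the bounded amplitude
$\exp(-\zeta|\vec R_i+\vec y_i-\vec R_j-\vec y_j|)$, where the $\vec R_l$ are
the rest positions, from which the exponential in (\ref{par}) is obtained in
\cite{CS} by expansion. It also includes any positive bounded cut-off of
(\ref{par}), amplitudes $1+(\mbox{linear in }\vec y\,)$, and the model without
phonons of \cite{CS2}.

Write $H=H_0+tV$ with $H_0=H_{ph}-\frac u2N_1$, and $V=V^0+V^++V^-$ according
to the change in $N_1$. Assume for now that
\begin{equation}
ku\notin\spec H_{ph},\qquad k=1,\dots,L. \label{nonres}
\end{equation}
In the sector $N=2n+1$, $0\le n\le L-1$, the number $N_1$ is odd. By
(\ref{nonres}) the eigenspace of $H_0$ at $-u/2$ then consists of the states
with one unpaired electron and with the phonons in the state $\Omega$. Let
$\Pi$ project onto it. Let $G$ be the inverse of $H_0+u/2$ on the orthogonal
complement, extended by zero. Both commute with $N_1$ and $\eta^\pm$.

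\paragraph{First order}
We have $\Pi V\Pi=\sum_e\la\Omega,f_e\Omega\ra\,h_e^0$ on the range of $\Pi$.
Take the spin of the unpaired electron to be up. In our basis this is a matrix
with non-negative entries, and by (W2) it is irreducible for every $n$. For
$n=0$ let $\alpha$ be its largest eigenvalue, with normalized Perron--Frobenius
eigenvector
\[
\varphi=\sum_x\varphi(x)\,b^\dagger_{x\up}|0\ra\otimes\Omega,\qquad
\varphi(x)>0 .
\]
The vector $\chi_n=(\eta^+)^n\varphi$ has strictly positive components. It has
the same eigenvalue $\alpha$, because hops commute with $\eta^+$. By the
Perron--Frobenius theorem it is the only eigenvector with this eigenvalue and
spin up in its sector. This is Tasaki's argument for Nagaoka's theorem
\cite{nagaoka}.

Thus the first order singles out the \emph{undeformed} multiplet $\chi_n$. We
show next that the second order splits it.

\paragraph{Second order}
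Suppose that a number $c$ and vectors $\psi_0\ne0$, $\psi_1$, $\psi_2$ in the
sector $N=2n+1$ satisfy
\begin{equation}
\bigl(H_0+tV+\tfrac u2-\alpha t-ct^2\bigr)(\psi_0+t\psi_1+t^2\psi_2)=O(t^3).
\label{pert}
\end{equation}
The orders $t^0$ and $t^1$ give $\psi_0=\Pi\psi_0$ and
$\Pi V\psi_0=\alpha\psi_0$. After a spin rotation and a rescaling we therefore
have $\psi_0=\chi_n$. The order $t^1$ also gives $(1-\Pi)\psi_1=-GV\chi_n$.
The scalar product of the order $t^2$ with $\chi_n$ then yields
\begin{equation}
c\,\|\chi_n\|^2=-\la V^0\chi_n,GV^0\chi_n\ra-\la V^+\chi_n,GV^+\chi_n\ra .
\label{second}
\end{equation}
Here we used $V^-\chi_n=0$, and the fact that $V^0\chi_n$ and $V^+\chi_n$ have
different $N_1$.

If $v$ has no doubly occupied sites and $M$ empty ones, then
\begin{equation}
(\eta^-)^k(\eta^+)^kv=k!\,M(M-1)\cdots(M-k+1)\,v. \label{norm}
\end{equation}
Since $V^0$ and $G$ commute with $\eta^\pm$, the first term on the right of
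(\ref{second}) equals $c_0\|\chi_n\|^2$, where
$c_0=-\la V^0\varphi,GV^0\varphi\ra$ does not depend on $n$.

For the second term, note that $h_e^+$ acts only when exactly one of the $n$
factors $\eta^+$ has placed a pair on $e$. With (\ref{hplus}) this gives
\begin{gather}
V^+\chi_n=n\,(\eta^+)^{n-1}\xi,\\
\xi=\sum_{e=(i,j)}\ \sum_{x\notin e}\sigma(i)\bigl(q_e^{-1/2}-q_e^{1/2}\bigr)\,
\varphi(x)\,B_e^\dagger b^\dagger_{x\up}|0\ra\otimes f_e\Omega. \label{xi}
\end{gather}
On states with $N_1=3$ the operator $G$ acts as $(H_{ph}-u)^{-1}$. We apply
(\ref{norm}) to $\xi$ with $M=L-3$, and to $\varphi$ with $M=L-1$, and obtain
\begin{equation}
c=c_0-\frac{n(L-1-n)}{(L-1)(L-2)}\,F(u),\qquad
F(u)=\la\xi,(H_{ph}-u)^{-1}\xi\ra. \label{c}
\end{equation}

\paragraph{The splitting does not vanish}
The electron states $B_e^\dagger b^\dagger_{x\up}|0\ra$ in (\ref{xi}) are
linearly independent. States on different triples of sites are orthogonal. A
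given triple contains at most two bonds, because the graph is bipartite. If
these are $\{x,y\}$ and $\{y,z\}$, then the spin at $x$ is always up in one of
the two states but not in the other.

Since $\varphi(x)>0$, $f_e\Omega\neq0$ and some $q_e\neq1$, it follows that
$\xi\neq0$. Hence $F(u)>0$ for $u<0$. As $F$ is meromorphic, its real zeros
form a discrete set. Let $\Sigma$ consist of these zeros and of the values of
$u$ that violate (\ref{nonres}). It is a discrete subset of $[0,\infty)$, and
without phonons it is $\{0\}$.

\paragraph{Finite hopping}
Let $u\notin\Sigma$. The slopes at $t=0$ of the levels through $-u/2$ are the
eigenvalues of $\Pi V\Pi$. So each sector $N=2n+1$ has a level
$\mathcal E_n(t)$ with slope $\alpha$. The Taylor coefficients of its
eigenvector satisfy (\ref{pert}), and hence its coefficient of $t^2$ is
(\ref{c}).

Suppose that $\mathcal E_n$ coincides with a level of the sector $N=2m+1$. Then
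(\ref{c}) holds in that sector with the same $c$, so that
$m(L-1-m)=n(L-1-n)$. This means $m=n$ or $m=L-1-n$. With the last paragraph of
section~\ref{sec:gen} we have proved the following.

\begin{quote}
\textbf{Theorem 2.} \emph{Let the lattice be admissible and the $q_e>0$ not all
equal to $1$. Assume} (P) \emph{and $u\notin\Sigma$. Then $F(u)\neq0$ and}
\begin{equation}
\mathcal E_n(t)-\mathcal E_0(t)
=-t^2\,\frac{n(L-1-n)}{(L-1)(L-2)}\,F(u)+O(t^3). \label{split}
\end{equation}
\emph{For all $t$ outside a discrete subset of $\mathbb R$, the energy
$\mathcal E_n(t)$ does not occur in any sector $N=2m+1$ with
$m\notin\{n,L-1-n\}$. In particular} (\ref{incl}) \emph{fails, and $H$ has no
superconductive symmetry.}
\end{quote}

\paragraph{The linearized exponent}
Now let the $f_e$ be given by (\ref{par}). Consider the vectors whose
coefficients in the oscillator basis decay faster than any exponential. In the
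Bargmann representation they are the entire functions bounded by
$C_\delta e^{\delta|z|^2}$ for every $\delta>0$. There $f_e$ acts by a
translation and by multiplication with the exponential of a linear function.
So this space is invariant under $V$, and also under $H_0$ and $G$. The
derivation of (\ref{c}) and the definition of $\Sigma$ hold on it unchanged.

Let $u\notin\Sigma$. For $n=0$, equation (\ref{pert}) has a solution
$\psi(t)$ in this space with $\psi_0=\varphi$ and $c=c_0$. It is given by the
usual perturbation recursion, since $\alpha$ is simple for fixed spin. Suppose
that $X^+(t)=X_0^++tX_1^++t^2X_2^+$ acts on the space, raises $N$ by two and
commutes with $H$ up to $O(t^3)$. Then $X^+(t)\psi(t)$ satisfies (\ref{pert})
with $n=1$ and $c=c_0$. By (\ref{c}) this is possible only if
$X_0^+\varphi=0$, which is incompatible with (\ref{inj}) at order $t^0$. So no
superconductive symmetry exists as a power series in $t$.

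\section{Discussion}

For $D\ge2$ the failure of the generators of \cite{CS} reflects a real absence
of symmetry. Theorem~1 shows this for electron operators and for the
Hamiltonian exactly as it is given there. Theorem~2 shows it for arbitrary
operators. We close with some comments on the scope of these results.

\paragraph{Why the open chain is different}
On an open chain the hops preserve the order of the labels. Then (W1) and (W2)
fail, the eigenvalue $\alpha$ is degenerate, and the deformed multiplets can
form inside its eigenspace. For $n\le1$, which is all that is needed to refute
(\ref{incl}), property (W2) holds on every 2-connected graph. With the pair at
a fixed site, the unpaired electron can reach every other site, and one more
hop moves the pair to any chosen neighbour. So the last sentence of Theorem~2
also holds on even rings, including the $2\times2$ box. Among boxes with the
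parameters $q_e$ of (\ref{par}), not all equal to $1$, only the open chain is
symmetric for generic couplings.

\paragraph{What survives}
On a box with open boundaries and the values (\ref{par}) we have
$q_e=z_i/z_j$, where $z_l=e^{2\zeta\hbar\vec\kappa\cdot\vec l}$ and $\vec l$ is
the integer position of the site. By (\ref{hplus}) the tower is spanned by
\begin{equation}
\Bigl(\sum_l z_l\,\eta_l^+\Bigr)^n|0\ra,\qquad n=0,\dots,L .
\end{equation}
Multiplied by any phonon eigenstate, these are exact eigenstates of $H$ in
every dimension. They are the kink states of the XXZ ferromagnet \cite{ASW},
written in terms of pairs. Like the $\eta$-pairing and $q$-deformed towers of
\cite{scars}, they persist without the symmetry. By Theorem~1 the only other
remnant among the electron operators is the free-fermion structure of the
polarized states.

\paragraph{Further couplings}
Add to $H$ a finite sum $\sum_a\beta_aW_a$ of symmetric, number-conserving
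terms that are $H_{ph}$-bounded with relative bound zero. Examples are the
local electron-phonon coupling, and the pair hopping, exchange and density
terms of the families in \cite{schupp}. Let $u\notin\Sigma$. Along each curve
$\beta=t^3\beta^{(0)}$, equation (\ref{pert}) is unchanged, so (\ref{incl})
holds only for a discrete set of $t$. The set of all $(t,\beta)$ at which
(\ref{incl}) holds is closed, by continuity of the eigenvalues. By Fubini's
theorem it has measure zero. Hence almost every member of any such enlarged
family has no superconductive symmetry.

\paragraph{What is not decided}
Theorem~1 does not treat $u=0$. At the exceptional values of $t$ and $u$ in
Theorem~2, generators that act on the phonons are not excluded. For the
unbounded amplitudes (\ref{par}), such generators are excluded only as power
series in $t$.

\end{document}
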